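\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{\bf Notations}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniformity beyond small energy]{Uniformity of harmonic map heat flow beyond small energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For generic data, we determine the exact energy up to which the harmonic map heat flow on the unit disk converges strongly in $W^{1,2}$ at infinite time. It is the least total energy of a harmonic disk and a harmonic sphere whose images meet. For generic targets of dimension at least five this threshold is infinite, so flows of arbitrary energy converge exponentially. Dimension five is optimal: in dimensions three and four there are open sets of data that admit smooth flows bubbling at infinite time. We also prove that, for every smooth target and generic boundary data, every flow has a unique weak limit.
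\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\C$ be the unit disk, and let $(N,h)$ be a closed smooth Riemannian manifold of dimension $n$, isometrically embedded in a Euclidean space with second fundamental form $A$. A map $u:B\to N$ has energy and tension field
\[
E(u)=\frac12\int_B|\nabla u|^2,\qquad \tau(u)=\Delta u+A_u,\qquad A_u:=A(u)(\nabla u,\nabla u).
\]
Given $\chi:\partial B\to N$, we consider the harmonic map heat flow
\begin{equation}\label{flow}
u_t=\tau(u)\quad\text{on }B\times(0,\infty),\qquad u(t)|_{\partial B}=\chi .
\end{equation}
By a \emph{flow} we mean a weak solution with bounded energy and with $u_t\in L^2(B\times(0,\infty))$. Stationary solutions are called \emph{harmonic extensions} of $\chi$. For smooth data, Struwe \cite{St} and Chang \cite{Ch} constructed a flow with non-increasing energy and finitely many singular times. In particular it is \emph{eventually smooth}, that is, smooth on $\overline B\times[T,\infty)$ for some $T$.

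A flow approaches harmonic maps along sequences of times. The uniformity problem asks whether it converges as $t\to\infty$. For targets of non-positive curvature it does, by the work of Eells--Sampson \cite{ES}, Hartman \cite{Har} and Hamilton \cite{Ha}. In general there are two obstacles: the flow may drift along a continuum of harmonic maps, and harmonic spheres may bubble off at infinite time. Simon \cite{Si} removed the first obstacle for analytic targets, assuming that the second does not occur. For smooth targets, Topping \cite{T1} showed that convergence can fail. Convergence in the presence of certain bubble trees on closed surfaces was proved by Topping \cite{T1,T2} and Rupflin \cite{Ru1}. For the Dirichlet problem, Lin answered a question of Minicozzi as follows; see \cite{CLZ} for a recent analogue for $H$-surfaces.

\begin{theorem}[\cite{Lin}]\label{Lin}
There is $\varepsilon_0(N)>0$ such that every flow with non-increasing energy and initial energy below $\varepsilon_0$ converges strongly in $W^{1,2}$ as $t\to\infty$. Moreover $\|\nabla u(t_1)-\nabla u(t_2)\|_{L^2}^2\le 8\,(E(u(t_1))-E(u(t_2)))$ for all large $t_1<t_2$.
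\end{theorem}

Smallness excludes both obstacles at once. We ask how far it can be relaxed, and we give an exact answer for generic data.

\begin{definition}\label{def}
A harmonic extension is \emph{nondegenerate} if it has no nonzero Jacobi field vanishing on $\partial B$. A harmonic immersion $\omega:S^2\to N$ is \emph{nondegenerate} if all its Jacobi fields come from M\"obius transformations. The metric $h$ is \emph{regular} if every nonconstant harmonic sphere has the same image as a nondegenerate harmonic immersion of $S^2$ with no larger energy. For smooth $\chi$ we set
\[
E^*(\chi)=\inf\{E(v)+E(\omega):\ v(\overline B)\cap\omega(S^2)\ne\emptyset\}\in(0,\infty],
\]
where $v$ ranges over the harmonic extensions of $\chi$ and $\omega$ over the nonconstant harmonic spheres.
\end{definition}

For $n\ge4$ the regular metrics form a residual set in the $C^\infty$ topology, by the bumpy metric theorems of Moore \cite{Mo} and White \cite{Wh}. The deduction is written out in the proof of \cite[Lemma 2.2]{Co}. Our main theorem is the following.

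\begin{theorem}\label{main}
Let $n\ge3$ and let $h$ be regular. For all $\chi$ in a residual subset of $C^\infty(\partial B,N)$ the following hold.
\begin{enumerate}
\item[(i)] Every eventually smooth flow with $\lim_{t\to\infty}E(u(t))<E^*(\chi)$ converges exponentially in $W^{1,2}$ to a harmonic extension of $\chi$. There are $C,T$ such that for $t_2>t_1\ge T$
\begin{equation}\label{convex}
\|\nabla u(t_1)-\nabla u(t_2)\|_{L^2}^2\le C\,\big(E(u(t_1))-E(u(t_2))\big).
\end{equation}
\item[(ii)] For every $E_0>E^*(\chi)$ there is a globally smooth flow with initial energy below $E_0$ that converges strongly in $W^{1,2}$ along no sequence $t_i\to\infty$.
\item[(iii)] If $n\ge5$, then $E^*(\chi)=\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{dim}
Let $N$ be any closed manifold.
\begin{enumerate}
\item[(i)] If $n\ge5$, then for generic $h$ and generic $\chi$ the Struwe--Chang flow converges exponentially in $W^{1,2}$ for every smooth initial map, of any energy.
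\item[(ii)] If $n=3$ or $4$, there is a nonempty open set of pairs $(h,\chi)$ for which some globally smooth flow bubbles at infinite time. Every metric with a nondegenerate harmonic immersion of $S^2$ occurs in such a set.
\end{enumerate}
\end{corollary}

Most of the work goes into Theorem \ref{main}(ii). Call an intersection $v(a_0)=\omega(y_0)$ \emph{good} if $a_0\in B$ and the images of $dv(a_0)$ and $d\omega(y_0)$ together span the tangent space of $N$ and are not orthogonal to each other.

\begin{theorem}\label{attach}
Let $n\in\{3,4\}$ and let $\chi$ be smooth. Suppose that a nondegenerate harmonic extension $v$ has a good intersection with a nondegenerate harmonic immersion $\omega:S^2=\C\cup\{\infty\}\to N$. Then, after possibly reversing the orientation of $\omega$, for every $\varepsilon>0$ there are a globally smooth flow with $E(u(0))<E(v)+E(\omega)+\varepsilon$ and parameters $a(t)\to a_\infty\in B$, $\kappa(t)\in\C$, $z(t)\in\C\setminus\{0\}$ such that, as $t\to\infty$,
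\[
\Big\|\nabla\Big(u(t)-v-\omega\Big(\kappa(t)+\frac{z(t)}{\,\cdot-a(t)}\Big)\Big)\Big\|_{L^2(B)}\to0,\qquad \log\frac1{|z(t)|}\asymp\sqrt t .
\]
Here the coordinate on $S^2$ is chosen so that $y_0=0$.
\end{theorem}

No symmetry, stability or analyticity is assumed. Our last result removes the first obstacle for every target, also for the rough boundary data allowed in Theorem \ref{Lin}.

\begin{theorem}\label{weak}
Let $(N,h)$ be arbitrary, and let $\mathcal X$ be either $C^\infty(\partial B,N)$ or $W^{1/2,2}(\partial B,N)$. For all $\chi$ in a residual subset of $\mathcal X$, every flow converges weakly in $W^{1,2}$ to a single harmonic map as $t\to\infty$.
\end{theorem}

\begin{remark}
The earlier examples of infinite-time bubbling known to us use symmetry, special targets or a constant limit map; see for instance \cite{T1,AHM}, and \cite{Ru1} for the rate $e^{-c\sqrt t}$ on the torus. We follow \cite{MRS,Ru1} in comparing a map with a family of glued maps. Balancing conditions at the neck, of the kind in Lemma \ref{tension}(c), were found for sequences of harmonic maps by Yin \cite{Y}; see also \cite{Ru2}. The isolating neighborhood in Section \ref{S5} is modeled on Gromoll--Meyer \cite{GM}, and the shooting argument is Wa\.zewski's principle. Generic boundary data were used for minimal surfaces in \cite{BT} and for harmonic maps in \cite{Li}.
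\end{remark}

\begin{remark}
Theorem \ref{main}(i) allows finite-time singularities. For $n=3$ we do not claim that regular metrics are generic, and Corollary \ref{dim}(ii) does not need this. For $n=2$ we prove only Theorem \ref{weak}.
\end{remark}

Section \ref{S2} explains the mechanism and collects the results that we quote. Section \ref{S3} treats generic boundary data and proves the convergence statements. Section \ref{S4} contains the estimates near the bubble tree. In Section \ref{S5} we construct the bubbling flows and complete the proofs.

\section{The mechanism and some preliminaries}\label{S2}

We begin with heuristics, which are not used in the proofs. At infinite time a bubble must touch the limit map. Two surfaces in general position do not meet when $n\ge5$, and this explains Corollary \ref{dim}(i).

Suppose instead that $v$ meets $\omega$. Attach a bubble at a point $a$, with scale and rotation given by $z\in\C$, and let $d$ be the distance from $v(a)$ to the sphere. The energy of the glued map is approximately
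\begin{equation}\label{model}
E(v)+E(\omega)+\frac{\pi d^2}{\log(1/|z|)}-8\pi\re(\gamma z),\qquad\gamma=\partial v\cdot\partial\omega\ne0 .
\end{equation}
The third term is the energy of the neck, and it makes the bubble shrink. The last term makes it grow. The two effects balance on a ridge $|z|\asymp(d/\log d)^2$, which is a maximum in the direction of $|z|$. We shall find a flow that stays near this ridge forever, while $d$ tends slowly to zero. To do so we show that moving far from the ridge dissipates more energy than the error in \eqref{model}. This keeps the flow away from finite-time collapse.

\begin{notation}
We write $\partial,\bar\partial$ for the complex derivatives and extend the dot product complex bilinearly. The nearest point projection onto $N$ is $\Pi$, and $P_y$ is the orthogonal projection onto $T_yN$. We abbreviate $\|\cdot\|_{L^2(B)}$ to $\|\cdot\|_2$.
\end{notation}

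The identity behind the energy convexity of \cite{CM,Lin} will be used repeatedly. If $f$ and $u=f+w$ are smooth maps into $N$ with the same boundary values, then
\begin{equation}\label{CM}
E(u)-E(f)=\frac12I_f(w)-\int_B\tau(f)\cdot w,\qquad I_f(w):=\int_B|\nabla w|^2+2A_f\cdot w .
\end{equation}
Since $A_f$ is normal to $N$ and $w$ is a chord of $N$,
\begin{equation}\label{chord}
2A_f\cdot w=-A_f\cdot A(f)(P_fw,P_fw)+O(|\nabla f|^2|w|^3).
\end{equation}
If $f$ is harmonic, its second variation is $Q_f(\xi)=\int|\nabla\xi|^2-A_f\cdot A(f)(\xi,\xi)$. We denote the associated Jacobi operator by $J_f$.

We quote four facts.

\smallskip\noindent
(F1) A weak $W^{1,2}$ limit of maps with $\|\tau\|_2\to0$ is weakly harmonic \cite{Be,Ri}. A weakly harmonic map with smooth boundary values is smooth on $\overline B$ \cite{Q}.

\smallskip\noindent
(F2) Let $u$ have fixed smooth boundary values and sufficiently small energy on $\Omega_t=B_t(x)\cap B$. Then \cite{DT,JLZ}
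\[
t\|\nabla^2u\|_{L^2(\Omega_{t/2})}+\operatorname{osc}_{\Omega_{t/2}}u\le C\big(\|\nabla u\|_{L^2(\Omega_t)}+t\|\tau(u)\|_2+t\big).
\]

\smallskip\noindent
(F3) Let $u_i$ have fixed smooth boundary values, with $\|\tau(u_i)\|_2\to0$, and let $u_i\to v$ weakly but not strongly in $W^{1,2}$. Then some nonconstant harmonic sphere $\omega$ meets $v(\overline B)$ and satisfies $E(v)+E(\omega)\le\limsup E(u_i)$. This is part of the no-neck theorem; see \cite{QT} in the interior and \cite[Theorem 1.3]{HW} at the boundary.

\smallskip\noindent
(F4) A smooth solution of \eqref{flow} can be continued, with uniform derivative bounds, as long as its energy on all disks of some fixed radius stays below a constant depending only on $N$ \cite{St,Ch}.

\section{Convergence for generic boundary data}\label{S3}

\begin{proposition}\label{generic}
For all $\chi$ in a residual subset of $C^\infty(\partial B,N)$, every harmonic extension of $\chi$ is nondegenerate. If $n\ge3$ and immersions $\omega_1,\omega_2,\dots:S^2\to N$ are given, we can also require that a harmonic extension which meets $\omega_l$ has a good intersection with $\omega_l$.
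\end{proposition}

\begin{proof}
Fix $k\ge3$. At a harmonic map $v$, the operator $J_v:W^{k,2}\to W^{k-2,2}$, without boundary condition, is onto. Indeed, a field orthogonal to its range is a Jacobi field with zero Cauchy data, so it vanishes by unique continuation. Hence the harmonic maps form a separable Hilbert submanifold of $W^{k,2}(B,N)$. On it, restriction to $\partial B$ is Fredholm of index zero, and its regular points are the nondegenerate maps.

Consider the set of $\chi$ whose harmonic extensions with $|\nabla v|\le j$ are all nondegenerate. It is open in $W^{k-1/2,2}$ by elliptic estimates, and dense by the Sard--Smale theorem. Since $k$ is arbitrary, its smooth elements form an open dense set $\mathcal G_j\subset C^\infty$. This proves the first assertion.

Next, if $v$ is nondegenerate and $x\in B$, then solutions of $J_v\xi=0$ on $\overline B$ realize every $1$-jet at $x$. To see this, let $T$ be a distribution of order at most one, supported at $x$, that annihilates all solutions. Solve $J_v\xi_T=T$ with zero boundary values. Green's formula shows that $\xi_T$ has zero Cauchy data, so it is supported at $x$. Then $J_v\xi_T$ has order at least two unless $\xi_T=0$. Thus $T=0$.

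Let $\mathcal G_j'$ consist of those $\chi\in\mathcal G_j$ which are transverse to $\omega_1,\dots,\omega_j$ and for which every intersection $v(x)=\omega_l(y)$ with $|\nabla v|\le j$, $|x|\le1-1/j$ and $l\le j$ is good. This set is open. To prove that it is dense, start from a $\chi\in\mathcal G_{j+1}$ transverse to $\omega_1,\dots,\omega_j$. For nearby data, the harmonic extensions with $|\nabla v|\le j$ lie on finitely many smooth branches. By the previous paragraph and compactness, there is a finite-dimensional family $\chi_\mu$ through $\chi$ such that, on each branch, $\mu\mapsto(v_\mu(x),dv_\mu(x))$ is a submersion for all $|x|\le1-1/j$.

The condition $v_\mu(x)=\omega_l(y)$ has codimension $n$. For $n=3,4$, failure of transversality adds at least $5-n$ to the codimension, and orthogonality adds $4$. So intersections that are not good have codimension at least $5$, while $(x,y)$ has dimension $4$. By Sard's theorem they do not occur for almost every $\mu$.

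Now take $\chi\in\bigcap_j\mathcal G'_j$. All interior intersections are good. Boundary intersections occur only if $n=3$. In that case $\chi$ crosses a sheet of $\omega_l$ transversally, so $v$ also meets that sheet at interior points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
A flow is a continuous precompact curve in $L^2$, so its set $\mathcal L$ of limit points as $t\to\infty$ is compact and connected. Given $t_i\to\infty$, we can choose $t_i'\in[t_i,t_i+1]$ with $\|u_t(t_i')\|_2\to0$, and $\|u(t_i')-u(t_i)\|_2\to0$. By (F1), $\mathcal L$ consists of harmonic extensions of $\chi$. For $\chi$ as in Proposition \ref{generic} these are isolated in $C^\infty$, hence countably many. So $\mathcal L$ is a point.

For rough data, let $\mathcal O_j$ be the set of $\chi\in W^{1/2,2}$ such that every $L^2$-connected set of harmonic extensions with energy at most $j$ has $L^2$-diameter less than $1/j$. Its complement is closed, by (F1) and because Hausdorff limits of compact connected sets are connected. It contains the smooth data just considered, which are dense in $W^{1/2,2}(\partial B,N)$. For $\chi\in\bigcap_j\mathcal O_j$, the set $\mathcal L$ is again a point.
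\end{proof}

For a regular metric, the nondegenerate harmonic immersions of $S^2$ are countable up to reparametrization, because they are isolated. The residual set in Theorem \ref{main} is the one given by Proposition \ref{generic} for this countable family.

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)} and {\rm(iii)}]
Good intersections cannot exist when $n\ge5$, which gives (iii).

For (i), let $E_\infty=\lim E(u(t))<E_0<E^*(\chi)$. Consider smooth maps $u_i$ with boundary values $\chi$, energy at most $E_0$ and $\|\tau(u_i)\|_2\to0$. By (F3), a subsequence converges strongly in $W^{1,2}$ to a harmonic extension $v$. By (F2) it converges in $W^{1,4}$, and then in $W^{2,2}$ by the equation. Nondegeneracy and the inverse function theorem give $\|u_i-v\|_{W^{2,2}}\le C\|\tau(u_i)\|_2$. It follows that there are only finitely many harmonic extensions with energy at most $E_0$, and that every such map $u$ with small tension is within $C\|\tau(u)\|_2$ of one of them.

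Put $\E(t)=E(u(t))-E_\infty$. If $t$ is large and $\|u_t\|_2$ is small, the nearby harmonic extension must have energy $E_\infty$, so \eqref{CM} gives $\E\le C\|u_t\|_2^2$. This is trivially true if $\|u_t\|_2$ is not small. Since $\E'=-\|u_t\|_2^2$, we get for large $t$
\[
\E(t+t')\le e^{-ct'}\E(t),\qquad\int_t^\infty\|u_t\|_2\le C\E(t)^{1/2}.
\]
So $u(t)$ converges in $L^2$ to a harmonic extension $v$ with $E(v)=E_\infty$. By \eqref{CM} and \eqref{chord},
\[
\|\nabla(u(t)-v)\|_2^2\le2\E(t)+C\|u(t)-v\|_2^2\le C\E(t).
\]
This proves exponential convergence, and also \eqref{convex} when $t_2-t_1\ge1$.

Finally let $t_2-t_1\le1$ and $\Delta\E=\E(t_1)-\E(t_2)$. By (F4), $\nabla u$ is bounded at large times, so $\frac{d}{dt}\|u_t\|_2^2\le C\|u_t\|_2^2$. Therefore
\[
\|u_t(t_2)\|_2^2\le\frac{C\,\Delta\E}{t_2-t_1},\qquad\|u(t_1)-u(t_2)\|_2^2\le(t_2-t_1)\Delta\E.
\]
Now \eqref{CM} with $f=u(t_2)$ gives \eqref{convex}.
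\end{proof}

\section{Estimates near the bubble tree}\label{S4}

Let $v,\omega$ be as in Theorem \ref{attach}, with $v(a_0)=\omega(0)$, and put $E_*=E(v)+E(\omega)$. Since the intersection is good, $\partial v(a_0)\cdot\partial\omega(0)$ and $\partial v(a_0)\cdot\bar\partial\omega(0)$ are not both zero. After possibly reversing the orientation of $\omega$, the first is nonzero.

\subsection{The glued maps and their neighborhood}
We use parameters $p=(a,z,\kappa)\in\C^3$, with $|a-a_0|<\eta$ for a small fixed $\eta$, and with $z\ne0$ and $\kappa$ small. Put
\begin{gather*}
\lambda=|z|,\quad L=\log\frac1\lambda,\quad \rho=\sqrt\lambda,\quad r=|x-a|,\quad s=r+\lambda,\\
U(x)=\omega\Big(\kappa+\frac z{x-a}\Big),\quad\delta=v(a)-\omega(\kappa),\quad
\alpha=\partial v(a),\quad b=\partial\omega(\kappa),\quad\gamma=\alpha\cdot b .
\end{gather*}
For fixed $a$, the function $\kappa\mapsto|\delta|^2$ is uniformly convex near $0$. Let $\kappa(a)$ be its minimum point, let $d^2=d(a)^2$ be its minimum value, and put $\beta=|\kappa-\kappa(a)|$. For small $\eta$ we have
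\begin{equation}\label{geom}
|\delta|^2-d^2\asymp\beta^2,\quad|b\cdot\delta|\asymp\beta,\quad|\gamma|\ge c,\quad\text{and}\quad|\alpha\cdot\delta|\ge c|\delta|\ \text{ if }\beta\le cd .
\end{equation}
The last inequality is transversality: $\delta$ is then almost tangent to $N$ and almost normal to $\omega$. Since $n\ge3$, transversality also shows that $d$ takes positive values arbitrarily close to $a_0$. For small $d>0$ define the small number $m$, and $\Lambda$ and $\sigma$, by
\[
d=m\Lambda,\qquad\Lambda=\log m^{-2},\qquad\lambda=m^2e^\sigma .
\]
Thus $L=\Lambda-\sigma$. The number $m$ is the slope of the neck on the ridge.

Fix $r_0>\eta$ with $B_{3r_0}(a_0)\subset B$, and a cutoff $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The glued map is $f=f_p=\Pi(F)$, where
\begin{gather*}
F=v+Y-\delta G,\qquad Y=\zeta(r/r_0)\,(U-\omega(\kappa)),\\
G=\zeta(r/r_0)\Big[\zeta(r/\lambda)+(1-\zeta(r/\lambda))\frac{\log(1/r)}L\Big].
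\end{gather*}
For $r\le r_0$ we also have $F=U+(v-v(a))+\delta(1-G)$. Given a smooth map $u:\overline B\to N$ with boundary values $\chi$, we write
\[
w=u-f,\qquad\|w\|^2=\int_B|\nabla w|^2+\Big(1+\frac\lambda{s^2}\Big)^2|w|^2 .
\]
A tilde denotes composition with $y\mapsto a+z/(y-\kappa)$, so that $\tilde U=\omega$.

Points have zero capacity. Hence we can choose smooth tangent fields $\psi_1,\dots,\psi_k$ of two kinds, where $k\ge0$ is the sum of the Morse indices of $v$ and $\omega$. Those of the first kind are compactly supported in $B\setminus\{a_0\}$ and form a $(-Q_v)$-orthonormal basis of a maximal negative subspace of $Q_v$. Those of the second kind are compactly supported in $\C\setminus\{0\}$ and do the same for $Q_\omega$. We take $\eta$ so small that $a$ and $\kappa$ stay away from these supports. According to the kind of $\psi_j$, put
\[
\ell_j=\int_B(u-v)\cdot J_v\psi_j,\quad\epsilon_j=1,\qquad\text{or}\qquad
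\ell_j=\int_{S^2}(\tilde u-\omega)\cdot J_\omega\psi_j,\quad\epsilon_j=\lambda .
\]
Fix a nonzero smooth function $\vartheta\ge0$ on $S^2$, supported in a small neighborhood of $\infty$ that is disjoint from $\{|y|\le2\}$ and from the supports of the fields of the second kind. We impose
\begin{equation}\label{orth}
\int_{S^2}\vartheta\,\tilde w\cdot d\omega(X)=0\quad\text{for all holomorphic vector fields $X$ on $S^2$}.
\end{equation}
The normalized quantities that we shall follow are $\hat\ell=\ell/m$ and
\begin{gather*}
D=\frac{E(u)-E_*}{m^2}-\pi\Lambda,\qquad\theta=\frac{\|\tau(u)\|_2}m,\\
\Gamma=e^\sigma+|\sigma|+|\hat\ell|^2\ge1,\qquad S=\frac{\|w\|^2+\beta^2/L}{m^2}.
\end{gather*}
For $M\ge1$, let $\T_M$ be the set of pairs $(u,p)$ satisfying \eqref{orth}, $\Gamma\le M$, $S\le M^2$ and $0<d<d_M$. Here $d_M$ is taken as small as needed.

\emph{The constants $c,C,C_0,C_1$, and those implicit in $O(\cdot)$, do not depend on $M$. The symbol $o(\cdot)$ refers to $d\to0$ in $\T_M$ with $M$ fixed.} In $\T_M$ we have
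\[
e^{-M}m^2\le\lambda\le Mm^2,\qquad\|w\|\le Mm,\qquad\beta=o(d),\qquad|\delta|/L=(1+o(1))m .
\]

The means of $w$ over the innermost and outermost regions $\{t\le s\le2t\}$ are $O(\|w\|)$. Comparing the means over adjacent regions and using the Sobolev inequality gives, for $t\ge\lambda$ and $1\le q<\infty$,
\begin{equation}\label{mean}
\Big(t^{-2}\int_{\{t\le s\le2t\}}|w|^q\Big)^{1/q}\le C_q\Big(1+\min\Big\{\log^+\frac1t,\ \log\frac t\lambda\Big\}\Big)^{1/2}\|w\| .
\end{equation}

\begin{lemma}\label{glue}
In $\T_M$ we have $\nabla f=\nabla v+\nabla Y-\delta\nabla G+Z$, where
\begin{equation}\label{Z}
|Z|\le C\Big(\frac\lambda s+m\log\frac4s+\frac{m\lambda}{s^2}\log\frac{2s}\lambda+\frac{dm}s\Big).
\end{equation}
Moreover $|\int_B\tau(f)\cdot w|\le Cm\|w\|$, and
\begin{equation}\label{Ef}
E(f)=E_*+\frac{\pi|\delta|^2}L-8\pi\re(\gamma z)+O(m^2+m\rho).
\end{equation}
\end{lemma}

\begin{proof}
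The definitions give
\begin{gather*}
|F-v|\le C\Big(\frac\lambda s+m\log\frac4s\Big),\qquad|F-U|\le C\Big(s+m\log\frac{2s}\lambda\Big),\\
|\nabla U|\le\frac{C\lambda}{s^2},\qquad|\delta\nabla G|\le\frac{Cm}s,\qquad|\delta\Delta G|\le Cm\Big(1+\frac\lambda{s^3}\Big),
\end{gather*}
and $|F-\omega(\kappa)|\le C(s+\lambda/s+d)$. We have $Z=(D\Pi(F)-\mathrm{Id})\nabla F$. Compare $D\Pi(F)$ with $P_v$ on the term $\nabla v$, with $P_U$ on $\nabla Y$, and with $P_{\omega(\kappa)}$ on $\delta\nabla G$. Since $P_{\omega(\kappa)}\delta=\delta+O(d^2)$, this gives \eqref{Z}.

Next, $\tau(f)=P_f[D\Pi(F)\Delta F+D^2\Pi(F)(\nabla F,\nabla F)]$. The same expression vanishes when $F$ is replaced by $v$ or by $U$. Hence
\begin{align*}
|\tau(f)|&\le C\Big(|F-v|+|F-U||\nabla U|^2+\frac\lambda{s^2}+\frac ms\Big(1+\frac\lambda{s^2}+\frac ms\Big)+|\delta\Delta G|\Big)\\
&\le C\,\frac{\lambda+m^2}{s^2}+Cm\Big(\frac1s+\frac\lambda{s^3}\Big).
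\end{align*}
Summing \eqref{mean} over dyadic $t$ gives $\int|\tau(f)||w|\le C((\lambda+m^2)L^{3/2}+m)\|w\|\le Cm\|w\|$.

For the energy, put $W=f-v$ on $\{r>\rho\}$ and $W=f-U$ on $\{r<\rho\}$. On these regions $\nabla W$ equals $\nabla Y-\delta\nabla G+Z$ and $\nabla v-\delta\nabla G+Z$, respectively. By \eqref{Z}, $\|Z\|_2\le Cm$ and $\int|Z||\delta\nabla G|\le Cm^2$. The other cross terms are $O(m\rho)$, and $\int|\nabla G|^2=2\pi/L+O(L^{-2})$. Therefore
\[
\frac12\int_B|\nabla W|^2=\frac12\int_{r>\rho}|\nabla U|^2+\frac12\int_{r<\rho}|\nabla v|^2+\frac{\pi|\delta|^2}L+O(m^2+m\rho).
\]
It remains to compute $\int_{r>\rho}\nabla v\cdot\nabla W+\int_{r<\rho}\nabla U\cdot\nabla W$. We integrate by parts. By \eqref{chord} the interior terms are at most
\[
C\int_{r>\rho}|W|^2+C\int_{r<\rho}|\nabla U|^2|W|^2\le Cm^2 .
\]
On the circle $r=\rho$ we have $Z=o(1)$. So, up to constants of size $o(1)$ and errors $o(\rho)$, the outer and inner traces of $W$ are $2\re(bz/(x-a))$ and $2\re(\alpha(x-a))$. The constants contribute $o(\lambda)$, because $\oint\partial_rv$ and $\oint\partial_rU$ are $O(\lambda)$. With $\varphi$ the polar angle, the boundary terms add up to
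\[
-2\int_0^{2\pi}2\re\Big(\frac{bz}{x-a}\Big)\cdot2\re(\alpha(x-a))\,d\varphi+o(\lambda)=-8\pi\re(\gamma z)+o(\lambda).
\]
This proves \eqref{Ef}.
\end{proof}

\subsection{Energy convexity near the bubble tree}

\begin{lemma}\label{coercive}
In $\T_M$ we have $c\|w\|^2-C(|\ell|^2+m^2)\le I_f(w)\le C\|w\|^2$.
\end{lemma}

\begin{proof}
Since $|\nabla f|\le C(1+\lambda/s^2+m/s)$, estimate \eqref{mean} gives $\int|\nabla f|^2|w|^q\le C_q\|w\|^q$. In particular $|I_f(w)|\le C\|w\|^2$. It also shows that the region $\{R\lambda<s<1/R\}$ contributes at most $(\varepsilon(R)+o(1))\|w\|^2$ to $\int(|\nabla f|+1+\lambda/s^2)^2|w|^2$, where $\varepsilon(R)\to0$ as $R\to\infty$.

Suppose that the lower bound fails. Allowing $M$ to vary and taking $d$ small in terms of $M$, we find a sequence with
\[
d,\ \lambda,\ \|w\|\to0,\qquad\frac{|\ell|+m}{\|w\|}\to0,\qquad\limsup\frac{I_f(w)}{\|w\|^2}\le0 .
\]
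Along a subsequence, $w/\|w\|$ and $\tilde w/\|w\|$ converge weakly, away from one point each, to fields $\xi\in W^{1,2}_0(B)$ and $\xi'\in W^{1,2}(S^2)$. These are tangent to $N$ along $v$ and $\omega$, since the normal part of $w$ is $O(|w|^2)$. By \eqref{chord}, Rellich's theorem and the previous paragraph, the zero-order terms converge. Lower semicontinuity then gives $Q_v(\xi)+Q_\omega(\xi')\le0$.

The values of $\ell_j$ at $u=f$ are $O(m)$. Hence $\xi$ and $\xi'$ are $Q$-orthogonal to the maximal negative subspaces. On these orthogonal complements the forms are nonnegative and vanish only on Jacobi fields. Nondegeneracy and \eqref{orth} now give $\xi=0$ and $\xi'=0$. Thus the zero-order terms in both $I_f(w)$ and $\|w\|^2$ are $o(\|w\|^2)$. It follows that $I_f(w)/\|w\|^2\to1$, a contradiction.
\end{proof}

We have $d^2/L=m^2(\Lambda+\sigma+o(1))$. So \eqref{CM} and Lemma \ref{glue} give
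\begin{equation}\label{Dexp}
D=\pi\sigma-\frac{8\pi\re(\gamma z)}{m^2}+\frac{\pi(|\delta|^2-d^2)}{Lm^2}+\frac{I_f(w)}{2m^2}+O\Big(1+e^{\sigma/2}+\frac{\|w\|}m\Big).
\end{equation}
By \eqref{geom} and Lemma \ref{coercive},
\begin{equation}\label{DS}
cS-C\Gamma\le D\le C(S+\Gamma).
\end{equation}

\subsection{Lower bounds for the tension}

\begin{lemma}\label{tension}
In $\T_M$, with $\tau=\tau(u)$, we have
\begin{enumerate}
\item[(a)] $|\ell_j|\le C\epsilon_j\|\tau\|_2+o(m)$;
\item[(b)] $\|w\|+\beta/\sqrt L\le C(\|\tau\|_2+m)$;
\item[(c)] $m\le C\|\tau\|_2$ and $|m^2-8\gamma z|\le C\lambda\sqrt L\,\|\tau\|_2+o(m^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a field of the first kind, write
\[
-\int\tau\cdot\psi_j=\int\nabla(u-v)\cdot\nabla\psi_j-\int A_u\cdot(P_v-P_u)\psi_j
\]
and expand in $u-v$. The linear part is $\ell_j$. The remainder is bounded by $C\int(|u-v|^2+|\nabla(u-v)|^2)$ over the support of $\psi_j$, which is at most $C(m+\|w\|)^2=o(m)$. For a field of the second kind, apply the same argument to $\tilde u$. On the support of $\psi_j$ its tension has $L^2$ norm at most $C\lambda\|\tau\|_2$.

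Parts (b) and (c) are trivial if $\|\tau\|_2\ge L^{-1/4}$, so we now assume $\|\tau\|_2=o(1)$.

\smallskip
\emph{The bound on $\|w\|$.} Fix a small $\varepsilon>0$. On the disk of radius $\varepsilon s(x)$ about any point $x$, the energy of $u$ is at most $C\varepsilon^2+o(1)$. By (F2), the oscillation of $w$ on the disk of half that radius is at most $C\varepsilon+o(1)$. Its mean there is $o(1)$ by \eqref{mean}. Hence $\|w\|_{L^\infty}=o(1)$. Applying \eqref{chord} at both $f$ and $u$, we obtain
\[
\int(\tau(f)-\tau)\cdot w=\int|\nabla w|^2+(A_f-A_u)\cdot w=I_f(w)+o(\|w\|^2).
\]
Lemmas \ref{glue} and \ref{coercive} and part (a) give $\|w\|\le C(\|\tau\|_2+m)$.

\smallskip
The remaining estimates come from the Hopf differential $H=\partial u\cdot\partial u$, which satisfies $\bar\partial H=\frac12\tau\cdot\partial u$. Translate so that $a=0$. By Stokes' theorem, for $j=0,1,2$,
\begin{equation}\label{hopf}
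\Big|\int_{r=t}x^{j+1}H\,d\varphi\Big|\le C\|\tau\|_2\,\|r^j\nabla u\|_{L^2(B_t)} .
\end{equation}

\emph{The bound on $\beta$.} On $\mathcal A=\{\lambda^{0.8}<r<\lambda^{0.7}\}$, estimate \eqref{Z} gives
\begin{equation}\label{neck}
\partial f=\partial U+\frac\delta{2Lx}+O\Big(\frac{\lambda^{0.1}m}r\Big),\qquad
\partial U=-\frac{bz}{x^2}+O\Big(\frac{\lambda^2}{r^3}\Big).
\end{equation}
Harmonic spheres are conformal, so $\partial U\cdot\partial U=0$. Therefore
\[
x^3H=-\frac{z\,b\cdot\delta}L+O\big(\lambda^{1.1}m+\lambda r|\nabla w|+r^3|\nabla w|^2\big)\quad\text{on }\mathcal A.
\]
Take $j=2$ in \eqref{hopf}; the right side is at most $C\lambda^{1.7}\|\tau\|_2$. Average over $\mathcal A$ with respect to $dt/t$, whose total mass is $L/10$. Since $\int_{\mathcal A}|\nabla w|/r\le C\sqrt L\|w\|$, we find
\[
\frac{|b\cdot\delta|}L\le\frac{C\|w\|}{\sqrt L}+C\lambda^{0.1}m .
\]
By \eqref{geom}, this completes (b).

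\smallskip
\emph{Proof of} (c). We first claim that
\begin{equation}\label{mid}
\int_{\rho<r<2\rho}|\nabla w|^2=o(\lambda).
\end{equation}
Take a sequence in $\T_M$ with $d\to0$. Rescale $u,f,w$ by $\hat u(y)=\rho^{-1}u(\rho y)$ and so on, up to additive constants. The Dirichlet integrals of $\hat w$ are bounded, because $\|w\|^2/\lambda\le M^2e^M$. By (F2), $\hat u$ is bounded in $W^{2,2}_{\rm loc}(\C\setminus\{0\})$. Also $\Delta\hat u=\rho\,\tau(\rho y)+O(\rho|\nabla\hat u|^2)\to0$ in $L^1_{\rm loc}$. For $r\asymp\rho$, estimate \eqref{Z} gives
\begin{equation}\label{midf}
\partial f=\alpha+\frac\delta{2Lx}-\frac{bz}{x^2}+o(1).
\end{equation}
So along a subsequence $\nabla\hat w$ converges strongly in $L^2_{\rm loc}$ to the gradient of a harmonic function on $\C\setminus\{0\}$ with finite Dirichlet integral. Such a function is constant, and \eqref{mid} follows.

Now average \eqref{hopf} over $\rho<t<2\rho$, using \eqref{mid} and \eqref{midf}. Since $\|r\nabla u\|_{L^2(B_{2\rho})}\le C\lambda\sqrt L$, the cases $j=0$ and $j=1$ give
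\[
\frac{|\alpha\cdot\delta|}L\le C\|\tau\|_2+o(m),\qquad
\Big|\frac{|\delta|^2}{4L^2}-2\gamma z\Big|\le C\lambda\sqrt L\,\|\tau\|_2+o(m^2).
\]
Together with \eqref{geom}, this is (c).
\end{proof}

\begin{corollary}\label{slope}
There is $C_0$ such that in $\T_M$
\begin{equation}\label{offridge}
\|\tau(u)\|_2\ge\frac{cm^2}{\lambda\sqrt L}\quad\text{if }|\sigma|\ge C_0 .
\end{equation}
Moreover $1+|D|+\Gamma\le C\theta^2$ throughout $\T_M$.
\end{corollary}

\begin{proof}
Since $|\gamma|\asymp1$, we have $|m^2-8\gamma z|\ge m^2/2$ when $|\sigma|\ge C_0$. So \eqref{offridge} follows from Lemma \ref{tension}(c). That lemma also gives $1+S+|\hat\ell|^2\le C\theta^2$. If $|\sigma|\le C_0$, this bounds $\Gamma$. Otherwise \eqref{offridge} gives $\theta^2\ge M\ge\Gamma$ for small $d$. The bound on $D$ follows from \eqref{DS}.
\end{proof}

The factor $\sqrt L$ lost in \eqref{offridge} is recovered in the distance needed to change the scale of the bubble.

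\begin{lemma}\label{distance}
If $(u_1,p_1),(u_2,p_2)\in\T_M$ and $\lambda_2=2\lambda_1$, then
\[
\|u_1-u_2\|_2+|a_1-a_2|\ge c\lambda_1\sqrt{L_1}.
\]
\end{lemma}

\begin{proof}
We may assume $a_1=0$ and $|a_2|\le\lambda_1\sqrt{L_1}$. Let $\mathcal A$ be the annulus in \eqref{neck} for $p_1$. On $\mathcal A$,
\[
\big|\nabla\big(u_i-2\re(b_iz_i/x)\big)\big|\le|\nabla w_i|+\frac{Cm_i}r+\frac{C\lambda_1^2\sqrt{L_1}}{r^3}.
\]
After multiplication by $r$, the right side has $L^2(\mathcal A)$ norm $o(\lambda_1)$. Subtract from $u_1-u_2$ its mean on each circle. By Poincar\'e's inequality on circles, the result is within $o(\lambda_1)$ in $L^2(\mathcal A)$ of $2\re((b_1z_1-b_2z_2)/x)$. This function has norm at least $c|b_1z_1-b_2z_2|\sqrt{L_1}$. For small $\eta$ the ratio $|b_1|/|b_2|$ is close to $1$, so $|b_1z_1-b_2z_2|\ge c\lambda_1$.
\end{proof}

\section{The shooting argument and proof of Theorem \ref{main}}\label{S5}

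Consider a smooth solution of \eqref{flow} starting in $\T_M$. We let $p(t)$ evolve so that \eqref{orth} is preserved. We have
\[
\partial_t\tilde u=\widetilde{u_t}-d\tilde u(X),\qquad
X=\Big(\dot\kappa+\frac{\dot z}z(y-\kappa)+\frac{\dot a}z(y-\kappa)^2\Big)\partial_y .
\]
On the support of $\vartheta$, the map $\tilde u$ is $W^{1,2}$-close to $\omega$, and $\tilde f=\Pi(\omega+\tilde v-v(a))$ has time derivative $O(\lambda\|X\|)$. The form $\int\vartheta|d\omega(X)|^2$ is positive definite. Hence differentiating \eqref{orth} gives a nonsingular ordinary differential equation for $p$. As long as $(u,p)\in\T_M$, it yields
\begin{equation}\label{mod}
|\dot a|+|\dot z|+\lambda|\dot\kappa|\le C\|\tau\|_2=Cm\theta,\qquad|\dot\ell_j|\le\frac{Cm\theta}{\epsilon_j}.
\end{equation}
Since $|\dot d|\le C|\dot a|$ and $\dot d=(\Lambda-2)\dot m$, we have
\begin{equation}\label{mdot}
|\dot m|/m\le C\theta/\Lambda=o(\theta).
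\end{equation}
Put $\E=E(u)-E_*=m^2(\pi\Lambda+D)$. Then $\dot\E=-m^2\theta^2$, so \eqref{mdot} gives
\begin{equation}\label{Ddot}
\dot D\le-\theta^2+C\theta .
\end{equation}
By Corollary \ref{slope}, there is $C_1\ge\max\{1,C_0\}$ such that
\begin{equation}\label{strict}
\dot D\le-\tfrac12\theta^2<0\quad\text{whenever $|D|\ge C_1$ or $\Gamma\ge C_1$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{attach}]
\emph{Step 1: the initial maps.} Choose $a$ very close to $a_0$ with $d(a)>0$. For $(\sigma,\mu)\in\R\times\R^k$ set $\kappa=\kappa(a)$, $z=m^2e^\sigma\bar\gamma/|\gamma|$ and
\[
u_{\sigma,\mu}=\Pi\Big(f_p+m\sum_j\mu_j\psi_j\Big),
\]
where the fields of the second kind are evaluated at $y=\kappa+z/(x-a)$. These maps satisfy \eqref{orth}. They equal $v$ near $\partial B$, so all compatibility conditions for \eqref{flow} hold.

On bounded sets of $(\sigma,\mu)$, as $d\to0$, we have $\|w\|\le Cm|\mu|$, $I_f(w)=-m^2|\mu|^2+o(m^2)$ and $|\hat\ell+\mu|\le C$. By \eqref{Dexp},
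\begin{equation}\label{initial}
D\le\pi\sigma-ce^\sigma-\tfrac12|\mu|^2+C(1+e^{\sigma/2}+|\mu|).
\end{equation}
The right side is bounded above and tends to $-\infty$ as $|(\sigma,\mu)|\to\infty$.

We now fix constants in the following order.
\begin{itemize}
\item Take $K\ge C_1$ larger than the supremum in \eqref{initial}, and so large that $D>-K$ whenever $(\sigma,\hat\ell)=0$. This is possible by \eqref{DS}.
\item Take a closed ball $\mathcal B\subset\R^{k+1}$ about $0$, so large that on $\partial\mathcal B$ we have $D<-K$ and $|\hat\ell+\mu|<|(\sigma,\mu)|$.
\item Take $M_1\ge C_1$ such that $\Gamma,S\le M_1$ for all initial maps with $(\sigma,\mu)\in\mathcal B$.
\item Take $M$ large in terms of $K$ and $M_1$, and finally take $|a-a_0|$ small.
\end{itemize}

\emph{Step 2: the flow stays in $\T_M$ while $D\ge-K$.} Let $[0,t_2]$ be an interval on which the flow from $u_{\sigma,\mu}$ is smooth, lies in $\T_M$ and has $D\ge-K$. By \eqref{strict}, we also have $D\le K$. We claim that $\Gamma(t_2)<M$.

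If not, then at time $t_2$ either $\hat\ell_j^2\ge M/(2k)$ for some $j$, or $|\sigma|\ge\log(M/4)$. Let $t_1<t_2$ be the last time at which this quantity, $\hat\ell_j^2$ or $|\sigma|$, equals $M_1$. On $[t_1,t_2]$ we have $\Gamma\ge C_1$, so \eqref{strict} gives
\begin{equation}\label{budget}
\int_{t_1}^{t_2}\theta^2\,dt\le4K .
\end{equation}

In the first case $|\hat\ell_j|\le C\epsilon_j\theta$ on $[t_1,t_2]$, by Lemma \ref{tension}(a). With \eqref{mod} and \eqref{mdot} this gives $|\frac{d}{dt}\hat\ell_j^2|\le C\theta^2$. Hence $M/(2k)\le M_1+CK$, which is false for large $M$.

In the second case, \eqref{mdot}, \eqref{budget} and $\theta\ge c$ show that $\log m$ changes by $o(1)$ on $[t_1,t_2]$. So this interval contains at least $\log(M/4)-M_1-2$ subintervals, with disjoint interiors, on each of which $\lambda$ moves from one end of some interval $[\lambda',2\lambda']$ to the other without leaving it. Put $L'=\log(1/\lambda')$. On such a subinterval, Lemma \ref{distance} and \eqref{mod} give $\int\|\tau\|_2\,dt\ge c\lambda'\sqrt{L'}$. By \eqref{offridge}, $\|\tau\|_2\ge cm^2/(\lambda'\sqrt{L'})$ there. Thus each subinterval contributes at least $c$ to \eqref{budget}. Hence $\log M\le C(M_1+K)$, which is again false for large $M$.

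This proves the claim. By \eqref{DS} we also have $S\le C(K+M)<M^2$.

Next, $|D|\le K$ gives $\E\asymp m^2\Lambda$. Since $\E$ decreases, $d$ stays below $d_M$. Moreover $\|\tau\|_2\ge cm\ge c\E^{2/3}$, so
\begin{equation}\label{length}
\int_0^{t_2}|\dot a|\,dt\le C\int_0^{t_2}\frac{-\dot\E}{\|\tau\|_2}\,dt\le C\E(0)^{1/3}.
\end{equation}
Thus $|a-a_0|<\eta/2$. Finally, $\log(1/\E)\asymp\Lambda$, so $\frac{d}{dt}\log^2\E\asymp\theta^2$. By \eqref{Ddot} and $\theta\ge c$ we have $ct\le\int_0^t\theta^2\le4K+Ct$. Therefore
\begin{equation}\label{rate}
ct\le\log^2\E(t)-\log^2\E(0)\le C(K+t).
\end{equation}
In particular $m$ and $\lambda$ are bounded below on bounded time intervals. In $\T_M$, the energy on a disk of radius $\varepsilon\lambda$ is at most $C\varepsilon^2+o(1)$. By (F4), no singularity forms.

We have shown that the flow remains smooth, and satisfies the inequalities defining $\T_M$ strictly, up to and including the time
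\[
T(\sigma,\mu)=\inf\{t\ge0:D(t)\le-K\}\in[0,\infty].
\]

\emph{Step 3: some flow has $T=\infty$.} Suppose that $T$ is finite on all of $\mathcal B$. By \eqref{strict}, the level $D=-K$ is crossed transversally. Smooth solutions depend continuously on their data, so $T$ is continuous. The value of $(\sigma,-\hat\ell)$ at time $T$ therefore defines a continuous map $\mathcal B\to\R^{k+1}$. It has no zero, by the choice of $K$. On $\partial\mathcal B$ we have $T=0$, and by the choice of $\mathcal B$ the map is homotopic there to the inclusion, within $\R^{k+1}\setminus\{0\}$. This contradicts Brouwer's theorem.

So some flow stays in $\T_M$ with $|D|\le K$ for all time. Its initial energy is as close to $E_*$ as we wish. By \eqref{length}, $a(t)$ converges. By \eqref{rate}, $L\asymp\Lambda\asymp\sqrt t$ as $t\to\infty$. Finally $\|w\|\le Mm\to0$, and $\|\nabla(f-v-U)\|_2\to0$ by Lemma \ref{glue}.
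\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Choose an intersecting pair with $E(v)+E(\omega)<E_0$. Since $h$ is regular, we may take $\omega$ to be a nondegenerate immersion. By Proposition \ref{generic}, $v$ is nondegenerate and has a good intersection with $\omega$; in particular $n\le4$. Theorem \ref{attach} gives a globally smooth flow with initial energy below $E_0$. It converges weakly to $v$, while its energy tends to $E(v)+E(\omega)>E(v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
Part (i) follows from Theorem \ref{main}(i) and (iii), since generic metrics are regular.

For (ii), let $\omega$ be a nondegenerate harmonic immersion for $h$, and put $q=\omega(0)$. Choose a linear map $X:\R^2\to T_qN$ whose image is transverse, and not orthogonal, to that of $d\omega(0)$. For small $\varepsilon$, the implicit function theorem gives a nondegenerate harmonic extension of $\chi(x)=\exp_q(\varepsilon Xx)$ that equals $q+\varepsilon Xx+O(\varepsilon^2)$ in $C^1$. By transversality it has a good intersection with $\omega$ near $x=0$.

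These properties persist under small changes of $(h,\chi)$. For $\omega$, one applies the implicit function theorem on a slice transverse to the M\"obius orbit. Hence Theorem \ref{attach} applies on an open set of pairs.

Finally, every $N$ carries such a metric. Embed $S^2\times B^{n-2}$ in a coordinate ball, and extend the metric $(1+|y|^2)g_{S^2}+|dy|^2$ from a neighborhood of $S^2\times\{0\}$ to $N$. This sphere is totally geodesic. Its second variation is the sum of that of the identity of $S^2$ and a positive definite normal part, so it is nondegenerate.
\end{proof}

\begin{thebibliography}{MRS}

\bibitem[AHM]{AHM} S. Angenent, J. Hulshof and H. Matano, \emph{The radius of vanishing bubbles in equivariant harmonic map flow from $D^2$ to $S^2$}, SIAM J. Math. Anal. 41 (2009).

\bibitem[Be]{Be} F. Bethuel, \emph{Weak limits of Palais--Smale sequences for a class of critical functionals}, Calc. Var. 1 (1993).

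\bibitem[BT]{BT} R. B\"ohme and A. Tromba, \emph{The index theorem for classical minimal surfaces}, Ann. of Math. 113 (1981).

\bibitem[Ch]{Ch} K.-C. Chang, \emph{Heat flow and boundary value problem for harmonic maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989).

\bibitem[CLZ]{CLZ} D. R. Cheng, L. Lin and X. Zhou, \emph{Energy convexity and uniformity of the $H$-surface flow in $\R^3$ with Dirichlet boundary condition}, arXiv:2609.30740.

\bibitem[Co]{Co} M. J. Colbrook, \emph{Harmonic spheres and singularities of critical wave maps}, arXiv:2612.25611.

\bibitem[CM]{CM} T. Colding and W. Minicozzi, \emph{Width and finite extinction time of Ricci flow}, Geom. Topol. 12 (2008).

\bibitem[DT]{DT} W. Ding and G. Tian, \emph{Energy identity for a class of approximate harmonic maps from surfaces}, Comm. Anal. Geom. 3 (1995).

\bibitem[ES]{ES} J. Eells and J. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964).

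\bibitem[GM]{GM} D. Gromoll and W. Meyer, \emph{On differentiable functions with isolated critical points}, Topology 8 (1969).

\bibitem[Ha]{Ha} R. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math. 471, Springer, 1975.

\bibitem[Har]{Har} P. Hartman, \emph{On homotopic harmonic maps}, Canad. J. Math. 19 (1967).

\bibitem[HW]{HW} T. Huang and C. Wang, \emph{Boundary bubbling analysis of approximate harmonic maps under either weak or strong anchoring conditions in dimension two}, arXiv:1607.05357.

\bibitem[JLZ]{JLZ} J. Jost, L. Liu and M. Zhu, \emph{The qualitative behavior at the free boundary for approximate harmonic maps from surfaces}, arXiv:1809.07246.

\bibitem[Li]{Li} X. Li, \emph{Isolated singularities of harmonic maps with generic boundary data}, arXiv:2609.29994.

\bibitem[Lin]{Lin} L. Lin, \emph{Uniformity of harmonic map heat flow at infinite time}, Anal. PDE 6 (2013).

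\bibitem[MRS]{MRS} A. Malchiodi, M. Rupflin and B. Sharp, \emph{\L ojasiewicz inequalities near simple bubble trees}, Amer. J. Math. 146 (2024).

\bibitem[Mo]{Mo} J. D. Moore, \emph{Bumpy metrics and closed parametrized minimal surfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 358 (2006); correction, 359 (2007).

\bibitem[Q]{Q} J. Qing, \emph{Boundary regularity of weakly harmonic maps from surfaces}, J. Funct. Anal. 114 (1993).

\bibitem[QT]{QT} J. Qing and G. Tian, \emph{Bubbling of the heat flows for harmonic maps from surfaces}, Comm. Pure Appl. Math. 50 (1997).

\bibitem[Ri]{Ri} T. Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. 168 (2007).

\bibitem[Ru1]{Ru1} M. Rupflin, \emph{\L ojasiewicz inequalities for almost harmonic maps near simple bubble trees}, arXiv:2101.05527.

\bibitem[Ru2]{Ru2} M. Rupflin, \emph{Low energy levels of harmonic spheres in analytic manifolds}, arXiv preprint, 2023.

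\bibitem[Si]{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem[St]{St} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985).

\bibitem[T1]{T1} P. Topping, \emph{Rigidity in the harmonic map heat flow}, J. Differential Geom. 45 (1997).

\bibitem[T2]{T2} P. Topping, \emph{Repulsion and quantization in almost-harmonic maps, and asymptotics of the harmonic map flow}, Ann. of Math. 159 (2004).

\bibitem[Wh]{Wh} B. White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. 139 (2017).

\bibitem[Y]{Y} H. Yin, \emph{Higher order neck analysis of harmonic maps and its applications}, Ann. Global Anal. Geom. 62 (2022).

\end{thebibliography}

\end{document}
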